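# One construction for sparse saturated $k$-simple topological graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kynčl, Pach, Radoičić and Tóth proved that the minimum number $s_k(n)$ of edges in a saturated $k$-simple topological graph on $n$ vertices satisfies $1.5n\le s_1(n)\le 17.5n$, and $n\le s_k(n)\le 16n$ for $k>1$. Their upper bound uses five constructions. We give a short, self-contained proof of the whole theorem, in which one explicit drawing and one count give $s_k(n)\le 12n$ for every $k\ge1$. Two small variations give $5.5n$ for even $k$ and $7n$ for odd $k\ge3$.

## 1. Introduction

A *topological graph* is a simple graph drawn in the plane with piecewise smooth simple arcs as edges. No edge passes through a vertex, and each common point of two edges is a common endpoint or a proper crossing. The drawing is *$k$-simple* if any two edges have at most $k$ common points. It is *saturated* if, moreover, no edge can be added while keeping it $k$-simple. Complete graphs count as saturated, which matters only for small $n$. Let $s_k(n)$ be the minimum number of edges in a saturated $k$-simple topological graph on $n$ vertices.

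**Previous results.** The main theorem of Kynčl, Pach, Radoičić and Tóth [1, Theorem 1] states that, for $n\ge4$,
$$1.5n\le s_1(n)\le17.5n,\qquad n\le s_k(n)\le16n\quad(k>1).$$
The proof of the upper bound uses five constructions, with separate calculations for several ranges of $k$. Hajnal, Igamberdiev, Rote and Schulz [2] obtained $s_1(n)\le7n$ and $s_2(n)\le14.5n$ from two further constructions, by detailed analyses of their faces. To my knowledge, $14.5n$ was the best bound valid for all $k$.

**What is new.** We prove the theorem of [1] with a smaller constant. The proof of the upper bound is the same for every $k$.

**Theorem 1.** *For all $k\ge1$ and $n\ge4$ we have $n\le s_k(n)\le12n$. Moreover, $s_1(n)\ge1.5n$.*

Sections 2 and 3 contain the complete proof. Section 4, which is not needed for Theorem 1, applies the same argument to two smaller drawings.

**Theorem 2.** *Let $n\ge4$. Then $s_k(n)\le5.5n$ for even $k$, and $s_k(n)\le7n$ for odd $k\ge3$.*

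The table compares the coefficients of $n$ in the upper bounds. For every $k\ge2$ we match or improve the earlier bound. For $k=1$ the bound of [2] remains the best.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6, 8, 10 | 7 | odd $\ge9$ | even $\ge12$ |
|---|---|---|---|---|---|---|---|---|---|
| [1] | 17.5 | 16 | 14.5 | 13.5 | 13 | 9.5 | 10 | 7 | 7 |
| [2] | 7 | 14.5 | | | | | | | |
| here | 12 | 5.5 | 7 | 5.5 | 7 | 5.5 | 7 | 7 | 5.5 |

**The idea.** We draw a chain of nested *bundles* of four edges. Each bundle forms a ring with two fingers pointing inwards and two pointing outwards. The fingers of consecutive bundles are twisted around each other.

A new edge may meet a bundle at most $4k$ times. Getting past the ring costs $2k+1$ common points, and each cut across a finger costs two more. So the new edge can cut the fingers of each bundle it passes at most $k-1$ times. But getting through the twisted fingers of two consecutive bundles requires $2k-1$ cuts.

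Chains of bundles that spiral around each other come from [1], and Lemma 3 below is a version of the observation on grid blocks made there. The idea of drawing a new edge alongside old ones, used for the lower bounds, is also from [1]. The new ingredient is the finger count in Lemma 4. It replaces the forcing blocks of [1] and the special constructions for small $k$. No result of [1] or [2] is used.

## 2. The upper bound

Write $n=8m+s$ with $0\le s\le7$. We may assume $m\ge2$, since otherwise $\binom n2\le7n$. We first place $8m$ vertices, and add the other $s$ at the end.

### The drawing

Use polar coordinates $(\theta,\rho)$, with angles measured in units of $45^\circ$, so that **a full turn is $8$**. Consider the annuli
$$A_i=\{2i+1\le\rho\le2i+2\},\qquad R_i=\{2i\le\rho\le2i+1\}.$$
Going outwards, they occur in the order $A_0,R_1,A_1,\dots,R_m,A_m$.

For $1\le i\le m$, the *bundle* $B_i$ consists of the four edges
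$$\theta=a(\rho),\quad \theta=a(\rho)+4,\quad \theta=b(\rho),\quad \theta=b(\rho)+4\qquad(2i-1\le\rho\le2i+2),$$
where $a$ and $b$ interpolate the following values linearly.

| $\rho$ | $2i-1$ | $2i$ | $2i+1$ | $2i+2$ |
|---|---|---|---|---|
| $a$ | $0$ | $0$ | $-1$ | $8k-1$ |
| $b$ | $1$ | $1$ | $8k+2$ | $16k+2$ |

Thus $B_i$ runs through three annuli.

- In $A_{i-1}$ its edges are radial segments at the angles $0,1,4,5$.
- In $R_i$ the difference $b-a$ grows from $1$ to $8k+3$, passing the values $4,8,\dots,8k$. So each $a$-edge crosses each $b$-edge exactly $k$ times. The two $a$-edges are disjoint, and so are the two $b$-edges.
- In $A_i$ its edges are disjoint spirals, which start at the angles $2,3,6,7$ and make exactly $k$ turns. So each of them crosses each edge of $B_{i+1}$ exactly $k$ times.

Nonconsecutive bundles are disjoint. We therefore have a $k$-simple drawing of a matching on $8m$ vertices.

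Let $V_i$ be the set of vertices in $A_i$. It consists of the outer endpoints of $B_i$ and the inner endpoints of $B_{i+1}$. Hence $|V_0|=|V_m|=4$, and $|V_i|=8$ otherwise.

The two *inner fingers* of $B_i$ are the closed strips in $A_{i-1}$ given by $\theta\in[0,1]$ and by $\theta\in[4,5]$. Its two *outer fingers* are the closed spiral strips in $A_i$ that start from the arcs $\theta\in[2,3]$ and $\theta\in[6,7]$ of the circle $\rho=2i+1$. The two *sides* of each finger lie on edges of $B_i$. One end of the finger is attached to $R_i$. The other end, the *tip*, is a circular arc between two vertices. It is not an edge.

### A new edge cannot pass two bundles

Let $\gamma$ be an edge that can be added to this drawing while keeping it $k$-simple. Suppose that it runs from $x\in V_p$ to $y\in V_q$, where $p\le q$. We count its common points with a bundle edge by edge, so there are at most $4k$ of them.

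A *cut* of a finger $F$ is a connected component of $\gamma\cap F$ that meets both sides of $F$ and neither end.

**Lemma 3.** *If $p<i<q$, then the fingers in $A_i$ have at least $2k-1$ cuts in total.*

*Proof.* Take a subarc of $\gamma$ that runs through the interior of $A_i$ from the inner circle to the outer circle. Put $t=\rho-2i-1$, and unroll $A_i$ to the strip $\theta\in\mathbb R$, $0\le t\le1$. The subarc now runs from a point $(\theta_0,0)$ to a point $(\theta_1,1)$. The fingers unroll to the sets
$$P_j=\{4j\le\theta\le4j+1\},\qquad Q_j=\{4j+2\le\theta-8kt\le4j+3\}\qquad(j\in\mathbb Z).$$
This pattern has period $4$, so we may assume $0\le\theta_0<4$. Let $\ell$ be the integer with $4\ell+1<\theta_1\le4\ell+5$. The two ends of the subarc lie strictly on opposite sides of $P_j$ for $1\le j\le\ell$, and strictly on opposite sides of $Q_j$ for $\ell+1-2k\le j\le-1$. Each of these sets gives a different cut. Their number is at least $\ell+(2k-1-\ell)=2k-1$. ∎

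**Lemma 4.** *If $p<i\le q$, then the fingers of $B_i$ have at most $k-1$ cuts in total.*

*Proof.* Each cut uses two of the at most $4k$ common points of $\gamma$ and $B_i$. So it suffices to find $2k+1$ common points that lie in no cut of these fingers.

At the points of $A_{i-1}\cup R_i\cup A_i$ not on $B_i$, define
$$h(\theta,\rho)=\left\lfloor\frac{\theta-a(\rho)}4\right\rfloor-\left\lfloor\frac{\theta-b(\rho)}4\right\rfloor .$$
This is well defined, since it has period $4$ in $\theta$. It changes by one across an edge of $B_i$ and is otherwise locally constant. Since $b-a=1$ in $A_{i-1}$ and $b-a=8k+3$ in $A_i$, we have
$$
h=\begin{cases}
0&\text{in $A_{i-1}$, outside the inner fingers of $B_i$},\\
1&\text{in the inner fingers of $B_i$},\\
2k&\text{in the outer fingers of $B_i$},\\
2k+1&\text{in $A_i$, outside the outer fingers of $B_i$}.
\end{cases}\tag{1}
$$
The same computation applies to every bundle. As $2k>1$, it shows that
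$$\text{every curve joining the two boundary circles of $R_j$ meets $B_j$ in $R_j$.}\tag{2}$$

Let $K$ be the union of $R_i$ and the four fingers of $B_i$. It is a closed topological annulus. The vertex $x$ lies on or inside its inner boundary, and $y$ lies on or outside its outer boundary. Hence some subarc $\delta$ of $\gamma$ runs through the interior of $K$ from the inner boundary to the outer boundary. A cut of a finger of $B_i$ is a component of $\gamma\cap K$ that misses $R_i$, so it is disjoint from $\delta$.

Suppose first that neither end of $\delta$ is an interior point of a tip. By (1), either $\delta$ starts with $h=0$, or it starts on $B_i$ and continues with $h\le1$. Likewise, either it ends with $h=2k+1$, or it ends on $B_i$ and has $h\ge2k$ just before. So $\delta$ has at least $2k+1$ common points with $B_i$, as required.

If $\delta$ starts at an interior point of a tip, then it starts with $h=1$, and this count loses one point. We claim that $x$ is then an endpoint of $B_i$. Since $x$ lies neither on $\delta$ nor in a cut, it makes up for the loss.

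Suppose that $x$ is not an endpoint of $B_i$. Then $i\ge2$. The arc $\delta$ runs the whole length of an inner finger, so it meets *every* edge of $B_{i-1}$ at least $k$ times in the interior of $A_{i-1}$. But $\gamma$ has a further common point with $B_{i-1}$. If $p=i-1$, this point is $x$. If $p<i-1$, it is given by (2). This contradicts $k$-simplicity and proves the claim.

If $\delta$ ends at an interior point of a tip, the same argument with $B_{i+1}$ shows that $y$ is an endpoint of $B_i$. This makes up for the loss at that end. ∎

Now suppose that $q\ge p+2$. The fingers in $A_{p+1}$ belong to $B_{p+1}$ and $B_{p+2}$. They have at least $2k-1$ cuts by Lemma 3, and at most $2(k-1)$ by Lemma 4. This is impossible, so
$$q\le p+1.\tag{3}$$

### Counting the edges

Put the remaining $s$ vertices in the disk $\rho<1$, and call this set $V_{-1}$. For $x\in V_{-1}$, the proofs of both lemmas apply unchanged when $i\ge2$. Using $B_2$ and $B_3$, we see that $x$ cannot be joined to any $V_q$ with $q\ge3$. So it can have at most $4+8+8=20$ neighbours outside $V_{-1}$.

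Add edges in any way until the drawing is saturated. By (3), the number of edges within $V_0\cup\dots\cup V_m$ is at most
$$2\binom42+(m-1)\binom82+2\cdot32+(m-2)\cdot64=92m-80.$$
At most $20s+\binom s2\le23s$ edges meet $V_{-1}$. Since $11s<80$, the total is at most
$$92m-80+23s<96m+12s=12n.$$
This proves the upper bound in Theorem 1.

## 3. The lower bounds

Both lower bounds follow by summing degrees in the next lemma.

**Lemma 5.** *In a saturated $k$-simple topological graph on at least four vertices, every vertex has degree at least $2$. If $k=1$, every vertex has degree at least $3$.*

*Proof.* Suppose that $\deg x\le1$, or that $\deg x=2$ and $k=1$. Let $N$ consist of $x$ and its neighbours, so $|N|\le3$. We draw a new edge from $x$ to a vertex outside $N$, contradicting saturation.

*Case 1: no edge at $x$ is crossed.* The subgraph induced by $N$ is drawn as a set $T$ that is a point, a simple arc or a simple closed curve. Hence $x$ can be joined to a vertex outside $N$ by an arc that otherwise avoids $T$. We may also let it avoid all crossing points.

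Follow this arc from $x$ until it first meets the drawing again. If this happens at a vertex, we are done. Otherwise it meets an edge $f$ not in $T$, and $f$ has an endpoint $u\notin N$. Turn just before $f$ and run closely alongside it to $u$. The resulting edge meets $f$ only at $u$, and meets the edges at $x$ only at $x$. It meets every other edge no more often than $f$ does.

*Case 2: some edge $e=xy$ is crossed.* Let $w$ be the crossing on $e$ nearest to $x$, and let $f$ be an edge that crosses $e$ there. Then $f$ is not incident to $x$. Choose an endpoint $u\notin N$ of $f$ as follows.

- If $\deg x=1$, take any endpoint other than $y$.
- If $x$ has a second edge $xz$, then $k=1$. So one of the two parts into which $w$ divides $f$ is disjoint from $xz$. Take the endpoint of that part. It is not $y$, because $f$ already meets $e$ at $w$.

Draw the new edge closely alongside $e$ from $x$ to $w$, and then alongside $f$ to $u$, keeping to the inside of the turn at $w$. It meets $f$ only at $u$, and it meets $xz$, if that edge exists, only at $x$. Its common points with $e$ are $x$ and at most $k-1$ crossings, since the crossing at $w$ is avoided. It meets every other edge no more often than $f$ does. ∎

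This completes the proof of Theorem 1.

## 4. Better constants for $k\ge2$

For Theorem 2 we use bundles of two edges. Measure angles in units of $90^\circ$, so that a full turn is $4$. Let $B_i$ consist of the edges $\theta=a(\rho)$ and $\theta=b(\rho)$, with the following values.

| $\rho$ | $2i-1$ | $2i$ | $2i+1$ | $2i+2$ |
|---|---|---|---|---|
| $a$ | $0$ | $0$ | $-1$ | $4k-1$ |
| $b$, for even $k$ | $1$ | $1$ | $4k+2$ | $8k+2$ |
| $b$, for odd $k\ge3$ | $0$ | $1$ | $4k-2$ | $8k-2$ |

For even $k$, the two edges cross $k$ times. For odd $k$, they share their inner endpoint and cross $k-1$ times. Edges of consecutive bundles cross $k$ times, so both drawings are $k$-simple.

Each bundle has one inner and one outer finger. As before, running the whole length of a finger means meeting each edge of the neighbouring bundle at least $k$ times. The proof of Lemma 3, with $4kt$ in place of $8kt$, gives at least $k-1$ cuts in $A_i$ whenever $p<i<q$.

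**Even $k$.** The four values in (1) become $0,1,k,k+1$, and (2) holds because $k>1$. The proof of Lemma 4 finds $k+1$ common points outside the cuts, out of at most $2k$ in all. Since $k$ is even, this leaves at most $k/2-1$ cuts per bundle. Two bundles allow only $k-2$ cuts, so (3) holds again.

Write $n=4m+s$ with $0\le s\le3$. We may assume $m\ge2$, since otherwise $\binom n2\le3n$. The sets $V_0,\dots,V_m$ have sizes $2,4,\dots,4,2$, so after saturation they span at most $22m-20$ edges. Place the remaining $s$ vertices as before. They add at most $10s+\binom s2\le11s$ edges. The total is at most $22m-20+11s\le5.5n$.

**Odd $k\ge3$.** The inner finger now narrows to a vertex. It lies inside the strip $0\le\theta\le1$ and still joins the two boundary circles of its annulus, so the proof of Lemma 3 remains valid.

The four values in (1) become $0,1,k-1,k$, and (2) holds because $k-1>1$. The proof of Lemma 4 finds $k$ common points outside the cuts. Since $k$ is odd, this leaves at most $(k-1)/2$ cuts per bundle. If $q\ge p+3$, then $A_{p+1}$ and $A_{p+2}$ together require $2(k-1)$ cuts, whereas $B_{p+1},B_{p+2},B_{p+3}$ allow only $3(k-1)/2$. Hence $q\le p+2$.

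Write $n=3m+s$ with $0\le s\le2$. Put the remaining $s$ vertices in the disk $\rho<1$ and count them as members of $V_0$. The argument applies to them too, because $\delta$ can no longer start at an interior point of a tip. Now every $V_i$ has at most three vertices. After saturation, every degree is at most $5\cdot3-1=14$, so there are at most $7n$ edges. This proves Theorem 2. ∎
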